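\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\def\cF{\mathcal{F}}

\begin{document}

\title{Coloring touching Jordan regions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take finitely many topological closed disks in the plane, with disjoint
interiors, such that no two of them share more than one point and no point
belongs to more than $k$ of them. Cames van Batenburg, Esperet and M\"uller
proved that their intersection graph is $(k+1)$-colorable when $k\ge 490$,
which settled a problem of Reed and Shepherd. We give a short self-contained
proof, based on two elementary reductions and a single discharging rule. It
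works for every $k\ge 23$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Jordan region} we mean a homeomorphic image of the closed disk in
the plane. A family $\cF$ of Jordan regions is called \emph{touching} when no
two members have a common interior point, and \emph{$k$-touching} when, in
addition, no point belongs to more than $k$ members. It is called
\emph{simple} when no two members share more than one point. Our families are
finite. (It would be enough to assume that there are finitely many
intersection points, since regions meeting no other region can be ignored.)
We write $G(\cF)$ for the intersection graph of $\cF$, and a \emph{coloring}
of $\cF$ is a proper coloring of this graph. As usual, $\chi$ and $\omega$
stand for the chromatic number and the clique number.

In their work on packing directed cycles in planar digraphs, Reed and
Shepherd asked how far apart these two parameters can be.

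\begin{prob}[\cite{RS96}]\label{prob:RS}
Is $\chi(G(\cF))-\omega(G(\cF))$ bounded over all simple touching families
$\cF$ of Jordan regions? Is it bounded by $1$?
\end{prob}

Cames van Batenburg, Esperet and M\"uller~\cite{CEM} showed that $k+1$ colors
suffice for simple $k$-touching families when $k\ge 490$, and deduced that the
difference is bounded. The purpose of this note is to give a much shorter proof
of their theorem. The threshold drops as a by-product.

\begin{theorem}\label{th:main}
If $k\ge 23$, then every simple $k$-touching family of Jordan regions has a
coloring with $k+1$ colors.
\end{theorem}

The number of colors is optimal: take $k$ regions through a common point, and
one more region touching each of them elsewhere. The regions through a given
point form a clique, so a touching family $\cF$ is $k$-touching for
$k=\max\{\omega(G(\cF)),23\}$. This gives the following answer to
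Problem~\ref{prob:RS}.

\begin{corollary}\label{cor:omega}
Every simple touching family $\cF$ of Jordan regions satisfies
$\chi(G(\cF))\le \max\{\omega(G(\cF))+1,\,24\}$.
\end{corollary}

The new threshold also carries over to Hlin\v en\'y's problem~\cite{Hli98} on
one-sided contact systems of strings, which is reduced in~\cite{CEM} to the
case of regions by thickening the strings.

\smallskip

The proof in~\cite{CEM} is a discharging argument on the incidence graph of
regions and contact points. It has seven rules, and excludes a configuration
of four regions by means of the list-coloring theorem of Erd\H os, Rubin and
Taylor. We keep the incidence graph for the induction, together with the
observation that a region meeting at most $k$ others can be deleted. Two
changes make the rest short. First, we count in the plane graph obtained by
replacing each contact point with an edge or a face. There, contact points of
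two or three regions need no separate treatment, and only one type of vertex
causes difficulty. Second, we allow the induction to \emph{create} a contact.
This shows that no two vertices of the difficult type are consecutive on a
large face, after which Euler's formula ends the proof in a few lines.

The tools come from the study of \emph{cyclic colorings} of plane graphs, in
which the vertices of each face must get distinct colors~\cite{OP69}. The link
with touching regions is well known (see~\cite{EGL16}), and sharing the charge
of a face among its corners goes back to Lebesgue~\cite{Leb40}. The closest
argument to ours is that of Azarija, Erman, Kr\'al', Krnc and
Stacho~\cite{AEKKS}. They proved that a plane graph whose faces have size at
most $k$ has a cyclic $(k+1)$-coloring if its faces of size at least four are
pairwise vertex-disjoint. Our Claim~\ref{cl:tight}, including the way the
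coloring is extended, adapts their reduction of two consecutive vertices of
degree four (Lemma~7 in the arXiv version). Enomoto, Hor\v n\'ak and
Jendrol'~\cite{EHJ01} obtained the same bound for 3-connected plane graphs when
$k\ge 60$. The plane graphs that arise here need not satisfy either
hypothesis, and we use none of these results.

\medskip

\noindent {\bf Organization of the paper.} Section~\ref{sec:proof} contains
the whole proof of Theorem~\ref{th:main}. In Section~\ref{sec:remarks} we
discuss small values of $k$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

A \emph{scheme} is a finite simple plane bipartite graph with no 4-cycle, with
parts $V$ and $P$, in which every element of $P$ has degree at most $k$. The
elements of $P$ are called \emph{points}. Two distinct elements of $V$
\emph{touch} if they have a common neighbor. A \emph{coloring} of the scheme
assigns colors to $V$ so that touching elements get different colors.

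A simple $k$-touching family $\cF$ gives a scheme with $V=\cF$. Let $P$ be the
set of points lying in at least two regions; such a point is on the boundary
of each region containing it. View each region as a closed disk, and join its
center along radii to the points of $P$ on its boundary. The resulting graph
is plane because the interiors are disjoint, and it has no 4-cycle because
$\cF$ is simple. So it is enough to prove that, for $k\ge 23$, every scheme
has a $(k+1)$-coloring.

Let $B$ be a scheme with no $(k+1)$-coloring and with $|V|$ minimum. We
discard the points of degree at most one, and draw the edges as polygonal
arcs. By minimality, $B$ is connected.

\smallskip

We define a plane graph $H$ with vertex set $V$. Consider a point $p$, with
neighbors $v_1,\dots,v_m$ in cyclic order. If $m=2$, draw one edge $v_1v_2$
alongside the path $v_1pv_2$. If $m\ge 3$, draw for each $i$ (modulo $m$) an
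edge $v_iv_{i+1}$ alongside the path $v_ipv_{i+1}$, in the angle between these
two consecutive edges at $p$. The new edges are drawn so close to these paths
that they cross neither $B$ nor each other. When $m\ge 3$, the cycle
$v_1\cdots v_m$ bounds a face of $H$ containing $p$, which we call a
\emph{contact face}. From now on, vertices, faces and their degrees
$d(\cdot)$ refer to $H$.

The graph $H$ is connected, and it is simple since $B$ has no 4-cycle. Its
contact faces have degree at most $k$ and are pairwise edge-disjoint. Two
vertices touch exactly when they are adjacent or lie on a common contact face.
Hence, if $\tau(v)$ is the number of vertices touching $v$, and
$f_1,\dots,f_t$ are the contact faces at $v$, then
\begin{equation}\label{eq:tau}
t\le d(v)/2 \qquad\text{and}\qquad
\tau(v)\le d(v)+\sum_{i=1}^t \bigl(d(f_i)-3\bigr).
\end{equation}

\begin{claim}\label{cl:deg}
Every vertex $v$ satisfies $\tau(v)\ge k+1$ and $d(v)\ge 4$. If $d(v)\le 5$,
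then $v$ lies on a face of degree at least $12$.
\end{claim}

\begin{proof}
By minimality $B-v$ has a $(k+1)$-coloring, which would extend to $v$ if
$\tau(v)\le k$. So $\tau(v)\ge k+1$. If $d(v)\le 3$, then~\eqref{eq:tau} gives
$\tau(v)\le 3+(k-3)=k$. If $d(v)\le 5$ and all faces at $v$ have degree at
most 11, it gives $\tau(v)\le 5+2\cdot 8\le k$. Both are impossible.
\end{proof}

In particular, every face has degree at least 3. We call the faces of degree 3
\emph{triangles}, whether or not they are contact faces. A \emph{corner} is an
angle between two consecutive edges at a vertex, so a vertex $v$ has $d(v)$
corners and a face $f$ has $d(f)$ corners.

Say that a vertex is \emph{tight} if it has degree 4 and three of its corners
are in triangles. Triangles contribute nothing to the sum in~\eqref{eq:tau}.
Since $\tau\ge k+1$, it follows that \emph{the fourth corner of a tight vertex
is in a contact face of degree $k$}.

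\begin{claim}\label{cl:tight}
No two tight vertices are consecutive on a contact face of degree $k$.
\end{claim}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.1,
  dot/.style={circle,fill=black,inner sep=1.7pt}]
\fill[black!12] (-3.1,-1) -- (-2.4,0) -- (2.4,0) -- (3.1,-1) -- cycle;
\draw (-3.1,-1) -- (-2.4,0) -- (2.4,0) -- (3.1,-1);
\draw (-2.4,0) -- (-1.6,1.2) -- (1.6,1.2) -- (2.4,0);
\draw (-0.8,0) -- (0,1.2) -- (0.8,0);
\draw[line width=1.8pt] (-1.6,1.2) -- (-0.8,0) -- (0.8,0) -- (1.6,1.2);
\node[dot] at (-2.4,0) {};
\node[dot] at (2.4,0) {};
\node[dot,label=below:$u$] at (-0.8,0) {};
\node[dot,label=below:$v$] at (0.8,0) {};
\node[dot,label=above:$x$] at (-1.6,1.2) {};
\node[dot,label=above:$y$] at (0,1.2) {};
\node[dot,label=above:$z$] at (1.6,1.2) {};
\node at (0,-0.7) {$f$};
\end{tikzpicture}
\caption{Two consecutive tight vertices. The contact between $x$ and $z$ is
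created along the bold path.\label{fig:tight}}
\end{center}
\end{figure}

\begin{proof}
Suppose that $u,v$ are consecutive tight vertices on such a face $f$, and let
$S$ be the set of the $k-2$ other vertices of $f$. Apart from $f$, all faces
at $u$ or $v$ are triangles. Let $uvy$ be the triangle on the edge $uv$, and
let $uxy$ and $vyz$ be the other triangles on the edges $uy$ and $vy$ (see
Figure~\ref{fig:tight}). Every vertex touching $u$ is in $S\cup\{v,x,y\}$, and
every vertex touching $v$ is in $S\cup\{u,y,z\}$. The vertices $x,u,v,z$ occur
consecutively around $y$. Since $d(y)\ge 4$ and $H$ is simple, they are
distinct.

Delete $u$ and $v$ from $B$ and, unless $x$ and $z$ already touch, add a new
point adjacent to $x$ and $z$ only. This creates no 4-cycle. The new point and
its two edges can be drawn along the path $xuvz$ of $H$, which meets
$B-\{u,v\}$ only at its ends. So we obtain a scheme, and by minimality it has
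a $(k+1)$-coloring $c$. In this scheme $x$ touches both $y$ and $z$, so
$c(x)\notin\{c(y),c(z)\}$.

If the color $c(x)$ is absent from $S$, give it to $v$. Otherwise give $v$ any
color absent from $S\cup\{y,z\}$, a set of at most $k$ vertices. In both cases
$c(x)$ now appears on $S\cup\{v\}$. All the colors forbidden at $u$ therefore
appear on $S\cup\{v,y\}$, again a set of at most $k$ vertices. So $u$ can be
colored too, contrary to the choice of $B$.
\end{proof}

Now give each face a charge of 12, and apply the following rule.

\begin{itemize}
\item[(R)] Each face shares its charge equally among its corners, except that
a face which is not a triangle leaves out its corners at tight vertices.
\end{itemize}

A face that leaves out some corner is a contact face of degree $k$. By
Claim~\ref{cl:tight}, it still shares its charge among at least
$\lceil k/2\rceil\ge 12$ corners. Consequently a corner receives 4 in a
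triangle, at most 3 in any other face, and at most 1 in a face of degree at
least 12.

Using Claim~\ref{cl:deg}, we check that the corners at a vertex $v$ receive at
most $6d(v)-12$ in total.

\begin{itemize}
\item If $d(v)\ge 6$, they receive at most $4d(v)\le 6d(v)-12$.
\item If $d(v)=5$, one of them is in a face of degree at least 12, so they
receive at most $1+4\cdot 4<18$.
\item If $d(v)=4$ and $v$ is not tight, one of them is in a face of degree at
least 12 and at most two are in triangles, so they receive at most
$1+3+4+4=12$.
\item If $v$ is tight, they receive $0+4+4+4=12$.
\end{itemize}

Let $E$ and $F$ be the sets of edges and faces of $H$. Summing over all
vertices, we get
$$12|F|\le \sum_{v\in V}\bigl(6d(v)-12\bigr)=12|E|-12|V|.$$
This contradicts Euler's formula $|V|-|E|+|F|=2$, and Theorem~\ref{th:main} is
proved.\hfill$\Box$

\section{Remarks and open questions}\label{sec:remarks}

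For small $k$, the same count without tight vertices gives a bound that
replaces the additive constant 327 of~\cite{CEM} by 4. As reported
in~\cite{CEM}, degeneracy bounds of this kind were already obtained by Ossona
de Mendez~\cite{OM99}, and we claim no priority for it.

\begin{proposition}\label{pr:small}
For every $k\ge 2$, every simple $k$-touching family of Jordan regions has a
coloring with $k+4$ colors.
\end{proposition}

\begin{proof}
Take a scheme with no $(k+4)$-coloring and with $|V|$ minimum, and define $H$
as in Section~\ref{sec:proof}. Then $\tau(v)\ge k+4$ for every vertex $v$. If
$d(v)\le 5$, then~\eqref{eq:tau} forces $v$ to lie on two contact faces, each
of degree at least $10-d(v)$; in particular $d(v)\ge 4$. Let each face share a
charge of 12 equally among all its corners. The corners at $v$ receive at most
$2\cdot 2+2\cdot 4=12$ if $d(v)=4$, at most $2\cdot\frac{12}5+3\cdot 4<18$ if
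$d(v)=5$, and at most $4d(v)$ otherwise. This is always at most $6d(v)-12$,
which contradicts Euler's formula as before.
\end{proof}

The theorem of~\cite{CEM} is stated for ordinary colorings, but the reductions
in its proof also apply to list colorings. Ours does not give this extension,
because the proof of Claim~\ref{cl:tight} copies a color from $x$ to $v$.

Finally, the conclusion of Theorem~\ref{th:main} fails for $k=2$, as four
mutually tangent disks show. It holds for $k=3$ by the Four Color Theorem,
since the intersection graph is then the plane graph $H$. We do not know what
happens in the remaining range.

\begin{prob}
For $4\le k\le 22$, does every simple $k$-touching family of Jordan regions
have a coloring with $k+1$ colors?
\end{prob}

\begin{thebibliography}{9}

\bibitem{AEKKS}
J. Azarija, R. Erman, D. Kr\'al', M. Krnc, and L. Stacho,
\emph{Cyclic colorings of plane graphs with independent faces},
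European J. Combin. {\bf 33} (2012), 294--301. arXiv:0811.2704.

\bibitem{CEM}
W. Cames van Batenburg, L. Esperet, and T. M\"uller,
\emph{Coloring Jordan regions and curves},
SIAM J. Discrete Math. {\bf 31} (2017). arXiv:1608.08159.

\bibitem{EHJ01}
H. Enomoto, M. Hor\v n\'ak, and S. Jendrol',
\emph{Cyclic chromatic number of 3-connected plane graphs},
SIAM J. Discrete Math. {\bf 14} (2001), 121--137.

\bibitem{EGL16}
L. Esperet, D. Gon\c calves, and A. Labourel,
\emph{Coloring non-crossing strings},
Electron. J. Combin. {\bf 23}(4) (2016). arXiv:1511.03827.

\bibitem{Hli98}
P. Hlin\v en\'y,
\emph{The maximal clique and colourability of curve contact graphs},
Discrete Appl. Math. {\bf 81} (1998), 59--68.

\bibitem{Leb40}
H. Lebesgue,
\emph{Quelques cons\'equences simples de la formule d'Euler},
J. Math. Pures Appl. {\bf 19} (1940), 27--43.

\bibitem{OP69}
O. Ore and M. D. Plummer,
\emph{Cyclic coloration of plane graphs},
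in: Recent Progress in Combinatorics, Academic Press, 1969, 287--293.

\bibitem{OM99}
P. Ossona de Mendez,
\emph{The reduced genus of a multigraph},
in: STACS 99, Lecture Notes in Comput. Sci. {\bf 1563}, Springer, 1999, 16--31.

\bibitem{RS96}
B. A. Reed and F. B. Shepherd,
\emph{The Gallai--Younger conjecture for planar graphs},
Combinatorica {\bf 16} (1996), 555--566.

\end{thebibliography}

\end{document}
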